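\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bN}{\mathbf N}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
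\newtheorem*{exs}{Examples}

\title{Descent of Frobenius splittings along integral functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth projective varieties of the same dimension in characteristic $p$, and
suppose that the derived category of $Y$ embeds into that of $X$. We prove that the quasi-$F$-split
height of $Y$ is at most that of $X$, and that $Y$ is $F$-split, globally $F$-regular, or a splinter
whenever $X$ is. No birational map is assumed to exist and no condition is imposed on the canonical
classes. More generally, these properties descend along every integral functor whose adjunction unit
splits at the level of kernels. For such functors the equality of dimensions cannot be relaxed even by one.
\end{abstract}
\maketitle

\centerline{\sc Introduction}

\medskip

Frobenius splitting is a property of the structure sheaf of a variety, so there is no evident reason
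for the derived category of coherent sheaves to detect it. Whether it does was asked by Patakfalvi
(see \cite{KV}, Remark 12.21). For Calabi-Yau varieties a positive answer follows from the work of
Antieau and Bragg \cite{AB}, who extracted Witt vector cohomology from topological Hochschild homology.
Krah and Vial \cite{KV} proved that two stronger properties, global F-regularity and being a splinter,
are preserved by derived equivalences under a positivity assumption on the anticanonical class.
The invariance of Yobuko's quasi-$F$-split height \cite{Yob} is the subject of a recent preprint of
Matsumoto \cite{Mat}.

Kawamata's DK hypothesis (\cite{Kaw}, Conjecture 1.2) suggests that these invariance statements are
special cases of inequalities. It compares fully faithful functors $D(Y)\to D(X)$ with birational
maps for which $K_Y\le K_X$, and splittings pass from $X$ to $Y$ along such maps. One therefore expects
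splittings to descend along every embedding $D(Y)\to D(X)$ with $\dim Y=\dim X$. This does not reduce
to birational geometry. Birationality is known under extra hypotheses (see \cite{LLZ}, and \cite{Kaw},
Question 2.6), but it fails already for dual abelian varieties. Moreover, an embedding
need not commute with the Serre functors, and this commutation is the starting point in the case
of equivalences.

In this paper we prove the expected descent for the quasi-$F$-split height (Theorem \ref{height-thm}),
for global $F$-regularity (Theorem \ref{reg-thm}) and for the splinter property
(Theorem \ref{splinter-thm}). In fact, we do not need the adjunction unit of the functor to be invertible,
only to have a retraction given by a morphism of kernels. We call such functors {\it split}.
The new content lies in the case of functors that are not equivalences. We do not address
Kawamata's question on birationality.

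Here is an outline of the argument. All the properties above can be tested on a nonzero class
$u\in H^n(X,\om_X)$, where $n=\dim X$. We show that the kernel $P$ of a split functor carries a morphism
$\ga:P\ot\om_Y\to P\ot\om_X$ whose trace takes the class $u$ of $Y$ to that of $X$. Although $\ga$ is not
invertible, it suffices to extend the functor to modules over the algebras
$\bigoplus_{m\ge0}\om^m$. (For the extension of integral functors to modules over kernel algebras in
general, see \cite{Pol}, section 2.) Applying topological restriction homology, as is done for equivalences in
\cite{AB}, we get a {\it transfer map}
$$\bigoplus_{m\ge0}H^n(Y,\om_Y^m)\to\bigoplus_{m\ge0}H^n(X,\om_X^m)$$
that commutes with Frobenius and lifts to Witt vectors. This gives the inequality of heights.
For the other two properties we regard $(P,\ga)$ as a Higgs complex and decompose the transfer
into contributions of its spectral varieties, in the manner of \cite{BNR} and of the $K$-theory of
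endomorphisms \cite{Gr}. When $X$ is a splinter, Bhatt's theorems \cite{Bh} force the relevant spectral
varieties to be generically finite over both $X$ and $Y$, and their contributions can then be controlled.

Section \ref{prelim-sec} contains the cohomological criteria for splittings and the facts about
topological restriction homology that we use. The transfer is constructed in section \ref{transfer-sec}.
In section \ref{descent-sec} we prove the descent theorems, deduce a statement in characteristic zero,
and give examples showing the limits of the results.

\medskip

\noindent{\it Conventions and notation}.
Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p>0$, and $n\ge1$.
Varieties are integral. For a smooth variety $T$ we write $D(T)$ for the category of perfect complexes,
with its standard stable enhancement. Functors applied to complexes are derived, and pull-backs of
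line bundles are often omitted from the notation. For $G\in D(T)$, a line bundle $L$ and a morphism
$\xi:G\to G\ot L[i]$ we denote by $\tr\xi\in H^i(T,L)$ the usual trace. If $T$ is projective, $L=\om_T$ and
$i=\dim T$, then $\Tr\xi\in k$ is its integral. An {\it alteration} of a projective variety is a
generically finite surjection from a smooth projective variety. We use de Jong's theorem
(\cite{dJ}, Theorem 4.1): alterations exist, and can be chosen so that the preimage of a given
proper closed subset lies in a strict normal crossings divisor.

\section{Preliminaries}\label{prelim-sec}

\subsection{Splittings and top cohomology}

Let $X$ be a smooth projective variety of dimension $n$, and let $F$ be its absolute Frobenius. Recall that
$X$ is {\it $F$-split} if $\OO_X\to F_*\OO_X$ splits. It is {\it globally $F$-regular} if for every effective
divisor $D$ the map $\OO_X\to F^e_*\OO_X(D)$ splits for some $e\ge1$. It is a {\it splinter} if
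$\OO_X\to f_*\OO_{X'}$ splits for every finite surjection $f:X'\to X$.

For $l\ge1$ set $Q_l=F_*W_l\OO_X/p$. This is a coherent $\OO_X$-algebra via $a\mapsto[a^p]$.
One says that $X$ is {\it $l$-quasi-$F$-split} if $\OO_X\to Q_l$ splits as a map of $\OO_X$-modules.
Since $FV=p$, this is the same as the existence of a $W_l\OO_X$-linear map $F_*W_l\OO_X\to\OO_X$ sending $1$
to $1$, which is the definition of \cite{Yob}. The {\it height} $\hgt(X)$ is the least such $l$, or $\infty$ if there is none.
Thus, $\hgt(X)=1$ means that $X$ is $F$-split.

By Serre duality, a map $\OO_X\to\mathcal G$ to a coherent sheaf splits if and only if
$H^n(X,\om_X)\to H^n(X,\mathcal G\ot\om_X)$ is injective. This gives the following standard criteria.

\begin{lem}\label{crit-lem}
Let $u\in H^n(X,\om_X)$ be nonzero.

\noindent (i) $X$ is a splinter if and only if $f^*u\ne0$ in $H^n(X',f^*\om_X)$ for every finite surjection
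$f:X'\to X$ from a variety.

\noindent (ii) $X$ is globally $F$-regular if and only if no nonzero section of a line bundle annihilates
all the classes $F^e(u)\in H^n(X,\om_X^{p^e})$, $e\ge1$.

\noindent (iii) A globally $F$-regular variety is a splinter. If $X$ is a splinter then
$H^0(X,\om_X^{1-p})\ne0$.
\end{lem}

\begin{proof}
Only (iii) needs a comment. Given $f$ as in (i), there is a map from $f_*\OO_{X'}$ to a line bundle
that sends $1$ to a nonzero section $t$. If $f^*u=0$ then $f^*F^e(u)=0$, hence $tF^e(u)=0$ for all $e$.
This proves the first assertion. A splinter is $F$-split, so $H^n(X,\om_X^p)\neq0$, and the second assertion
follows by duality.
\end{proof}

We will need two results of Bhatt.

\begin{thm}\label{Bhatt-thm} (\cite{Bh}, Theorems 1.4 and 1.5)
Let $f:Z\to S$ be a proper morphism of noetherian $\mathbb F_p$-schemes.

\noindent (i) If $S$ is a splinter and $f$ is surjective then $\OO_S\to Rf_*\OO_Z$ splits.

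\noindent (ii) There is a finite surjection $g:Z'\to Z$ such that the maps
$R^if_*\OO_Z\to R^i(fg)_*\OO_{Z'}$ vanish for all $i>0$.
\end{thm}

In particular, if $X$ is a splinter then $u$ remains nonzero after pull-back by any proper surjection.

\subsection{Topological restriction homology}\label{TR-sec}

To a small stable category $\CC$ one associates spectra $\TR^l(\CC)$, $l\ge1$, with $\TR^1=\THH$, and
maps $R,F:\TR^{l+1}(\CC)\to\TR^l(\CC)$, all functorial for exact functors.
We write $\TR^l(T)$ for $\TR^l(D(T))$. We use only the following standard properties.

\noindent (a) $\TR^l$ is additive on cofiber sequences of exact functors, and it satisfies descent for
finite Zariski coverings (see \cite{BM}).

\noindent (b) For $T=\Spec A$ the spectrum $\TR^l(T)$ is connective, and $\pi_0\TR^l(T)\simeq W_l(A)$,
naturally in $A$. Here $R$ and $F$ become the restriction and the Frobenius of Witt vectors
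(\cite{HM}, Theorem F).

\noindent (c) For $G\in\CC$ there is a map of spectra $\End(G)\to\THH(\CC)$, the inclusion of
$0$-simplices in the cyclic bar construction, which is natural for exact functors. For $\CC=D(T)$ the traces
$\End(G)\to R\Gamma(T,\OO_T)$ factor through a map $\THH(T)\to R\Gamma(T,\OO_T)$ that is natural in $T$.
For affine $T$ this map induces the isomorphism of (b) on $\pi_0$.

\begin{lem}\label{bottom-lem}
Let $T$ be a smooth variety covered by $n+1$ affine open subsets. Then there are isomorphisms
$$\pi_{-n}\TR^l(T)\simeq H^n(T,W_l\OO_T)$$
compatible with $R$ and $F$. For $l=1$ the class of a morphism $\xi:G\to G[n]$ corresponds to $\tr\xi$.
If $T$ is covered by $n$ affine open subsets then these groups vanish.
\end{lem}

\begin{proof}
Let $(U_i)$ be the covering and let $U_I$ denote the intersections. By (a) there is a spectral sequence
$$E_1^{s,t}=\bigoplus_{|I|=s+1}\pi_t\TR^l(U_I)\Longrightarrow\pi_{t-s}\TR^l(T).$$
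By (b) it is concentrated in the range $0\le s\le n$, $t\ge0$. The only term in total degree $-n$ has
$(s,t)=(n,0)$, and no differential after $d_1$ meets it. Hence $\pi_{-n}\TR^l(T)=E_2^{n,0}$, which is the top
\v{C}ech cohomology of $W_l\OO_T$. This proves the first and the last assertions. The second follows from (c).
\end{proof}

For $T$ as in the lemma we have a map
\begin{equation}\label{theta-eq}
\theta_l:H^n(T,\OO_T)\to H^n(T,W_l\OO_T)/p,\qquad R^l(x)\mapsto F(x),
\end{equation}
where $x\in H^n(T,W_{l+1}\OO_T)$. It is well defined: top \v{C}ech cohomology is right exact, so $R^l$ is
surjective with kernel the image of $V$, and $FV=p$. On cochains $\theta_l$ is given by $a\mapsto[a^p]$.
In particular, $\theta_1$ is the Frobenius.

\subsection{Heights and total spaces}

For a line bundle $L$ on a smooth projective variety $Z$ we set
$$T(L)=\Spec_Z\bigoplus_{m\ge0}L^m.$$
This is a smooth variety covered by $\dim Z+1$ affine open subsets, and
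$H^n(T(L),\OO)=\bigoplus_{m\ge0}H^n(Z,L^m)$.

\begin{lem}\label{height-lem}
Let $X$ be smooth projective of dimension $n$. View a nonzero class $u\in H^n(X,\om_X)$ as an element of
$H^n(T(\om_X),\OO)$. Then $X$ is $l$-quasi-$F$-split if and only if $\theta_l(u)\neq0$.
\end{lem}

\begin{proof}
For a graded ring $B$ the ring $W_l(B)$ is graded by $\mathbb Z[1/p]$. Its part of weight $w$ consists of
the vectors $(b_0,\ldots,b_{l-1})$ with $b_i$ of degree $p^iw$. Apply this to $B=\bigoplus_m\om_X^m$.
If $t$ is a local generator of $\om_X$ then the part of weight $p$ is $W_l\OO_X\cdot[t^p]$.
Hence the map $x\ot t\mapsto x[t^p]$, which does not depend on the choice of $t$, identifies $Q_l\ot\om_X$ with
the direct summand of weight $p$ in $W_l(B)/p$. Under this identification the restriction of $b\mapsto[b^p]$
to elements of degree $1$ is the map $\om_X\to Q_l\ot\om_X$. So $\theta_l(u)\ne0$ if and only if
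this map is injective on $H^n$.
\end{proof}

\section{The transfer}\label{transfer-sec}

In this section $X$ and $Y$ are smooth projective varieties of dimension $n$, and $u_Y\in H^n(Y,\om_Y)$
is a fixed nonzero class.

\subsection{Split kernels}\label{split-sec}

In this subsection the characteristic of $k$ is arbitrary.
A kernel $P\in D(Y\times X)$ defines the functor
$$\Phi:D(Y)\to D(X):E\mapsto\pr_{X*}(P\ot\pr_Y^*E).$$
Its right adjoint has the kernel $P^R=P^\vee\ot\om_Y[n]$. The convolution $\cA=P^R\circ P\in D(Y\times Y)$ is
a kernel algebra in the sense of \cite{Pol}. Its unit $\eta:\OO_\Delta\to\cA$ induces the adjunction unit of
$\Phi$, and also that of the functor $\id\times\Phi:D(Y\times Y)\to D(Y\times X)$ (see \cite{CW}).

\begin{defi}
The kernel $P$, or the functor $\Phi$, is {\it split} if $\eta$ has a left inverse.
\end{defi}

\begin{exs}
1. By Orlov's theorem \cite{Or}, every $k$-linear exact fully faithful functor $D(Y)\to D(X)$ is given by a kernel.
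The cone of $\eta$ then induces the zero functor, so it vanishes. Hence the kernel is split.

\noindent 2. The pull-back under a morphism $f:X\to Y$ is split if and only if $\OO_Y\to Rf_*\OO_X$ splits.

\noindent 3. A composition of split functors is split.
\end{exs}

A morphism of kernels $\ga:P\ot\om_Y\to P\ot\om_X$ induces morphisms $\Phi(E\ot\om_Y)\to\Phi(E)\ot\om_X$,
which we also denote by $\ga$. Viewing $u_Y$ as a morphism $\OO_Y\to\om_Y[n]$, we say that $\ga$ is
{\it nondegenerate} if
\begin{equation}\label{nondeg-eq}
\tr(\ga\circ\Phi(u_Y))\ne0\quad\text{in }H^n(X,\om_X).
\end{equation}

\begin{prop}\label{gamma-prop}
Every split kernel $P$ admits a nondegenerate morphism $\ga$.
\end{prop}

\begin{proof}
Set $\Psi=\id\times\Phi$, so that $\Psi(\OO_\Delta)=P$. The adjunction unit of $\Psi$ is a split monomorphism on
every object, so $\Psi$ is faithful. Let $S$ and $S'$ be the Serre functors of $Y\times Y$ and $Y\times X$.
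As these varieties have the same dimension, any $\ga$ induces a morphism of functors $\delta:\Psi S\to S'\Psi$.
Its value on $\OO_\Delta$ is $\ga\ot\om_Y[2n]$. Thus, every morphism $\Psi S\OO_\Delta\to S'P$ arises from some $\ga$.

For $K\in D(Y\times Y)$ and $g:K\to SK$ put $t(g)=\Tr(\delta_K\circ\Psi(g))$. By the naturality of $\delta$ and the
cyclic property of the trace, for $b:K\to K'$ and $a:K'\to SK$ we have
$$t(a\circ b)=t(S(b)\circ a).$$
Let $b$ be the restriction map $\OO_{Y\times Y}\to\OO_\Delta$. By Serre duality we can choose $a$ with
$a\circ b=u_Y\boxtimes u_Y$. Then $\alpha=S(b)\circ a:\OO_\Delta\to S\OO_\Delta$ has nonzero trace, so $\Psi(\alpha)\neq0$.
By Serre duality on $Y\times X$ we can choose $\ga$ with $t(\alpha)\ne0$. For this $\ga$ we get
$$0\ne t(u_Y\boxtimes u_Y)=\pm\Tr(u_Y)\cdot\Tr(\ga\circ\Phi(u_Y)).\qedhere$$
\end{proof}

\subsection{Spectral complexes}

Let $Z$ be a smooth projective variety of dimension at most $n$, and let $L$ be a line bundle on $Z$. The main case is
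$(Z,L)=(X,\om_X)$, but we will also need alterations of $X$ and divisors on them.
Let $\nu:\bN_Z\to Y\times Z$ be the total space of the line bundle $N=\om_Y^{-1}\boxtimes L$. Denote by
$q:\bN_Z\to Y$ and $r:\bN_Z\to Z$ the projections, and by
$$\si:q^*\om_Y\to r^*L$$
the tautological map.

\begin{defi}
A {\it spectral complex} over $(Z,L)$ is an object $\FF\in D(\bN_Z)$ with proper support. A {\it spectral variety}
is a subvariety $\Sigma\subset\bN_Z$ that is proper over $k$.
\end{defi}

Since $\nu$ is affine, a spectral variety is finite over $Y\times Z$. In the Grothendieck group of spectral complexes
the class of $\FF$ is an integral combination of classes $[\OO_\Sigma]$, where the $\Sigma$ are spectral varieties
contained in the support of $\FF$.

For a spectral complex $\FF$ the complex $r_*\FF$ is perfect. A class $a\in H^n(Y,\om_Y^m)$ with $m\geq0$ gives a class
$\si^mq^*a\in H^n(\bN_Z,r^*L^m)$. Multiplication by it induces a morphism
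$\xi_\FF(a):r_*\FF\to r_*\FF\ot L^m[n]$. We define the {\it transfer} by
\begin{equation}\label{transfer-eq}
h_\FF:H^n(Y,\om_Y^m)\to H^n(Z,L^m):a\mapsto\tr\xi_\FF(a).
\end{equation}
Summing over $m$ we obtain a map $H^n(T(\om_Y),\OO)\to H^n(T(L),\OO)$. We write $h_\Sigma$ for $h_{\OO_\Sigma}$.

\begin{thm}\label{transfer-thm}
(i) There are additive maps
$$h_l:H^n(T(\om_Y),W_l\OO)\to H^n(T(L),W_l\OO),\qquad l\ge1,$$
that commute with $R$ and $F$, with $h_1=h_\FF$. Consequently, $\theta_l\circ h_\FF=h_l\circ\theta_l$, and $h_\FF$
commutes with the Frobenius.

\noindent (ii) The map $h_\FF$ is additive in the class of $\FF$ in the Grothendieck group of spectral complexes.

\noindent (iii) If $f:Z'\to Z$ is an alteration then $f^*\circ h_\FF=h_{f^*\FF}$, where $f^*\FF$ is the spectral complex
over $(Z',f^*L)$ obtained by pull-back.

\noindent (iv) If $r(\Sigma)$ is contained in a smooth closed subvariety $W\subset Z$ of dimension less than $n$ then $h_\Sigma=0$.
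\end{thm}

\begin{proof}
(i) On $\bN_Z\times_ZT(L)$ we can compose $\si$ with the tautological map $L\to\OO$. This gives a map $q^*\om_Y\to\OO$,
that is, a morphism
$$c:\bN_Z\times_ZT(L)\to T(\om_Y).$$
Let $\pr$ be the projection to $T(L)$, and consider the functor
$$\wt\Phi_\FF:D(T(\om_Y))\to D(T(L)):E\mapsto\pr_*(\FF\ot c^*E).$$
It preserves perfect complexes because the varieties involved are smooth and the support of $\FF\ot c^*E$ is proper
over $T(L)$. Using Lemma \ref{bottom-lem}, we set $h_l=\pi_{-n}\TR^l(\wt\Phi_\FF)$. These maps commute with $R$ and $F$.

It remains to compute $h_1$. A class $a\in H^n(Y,\om_Y^m)$ is a morphism $\OO\to\OO[n]$ on $T(\om_Y)$, and it is
equal to its own trace. By property (c) of section \ref{TR-sec} and Lemma \ref{bottom-lem}, we get
$h_1(a)=\tr\wt\Phi_\FF(a)$. By flat base change, $\wt\Phi_\FF(\OO)$ is the pull-back of $r_*\FF$ to $T(L)$. By the
definition of $c$, the morphism $\wt\Phi_\FF(a)$ is the pull-back of $\xi_\FF(a)$ followed by the tautological map
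$L^m\to\OO$. Its trace is therefore the element $\tr\xi_\FF(a)$ of the summand $H^n(Z,L^m)$.
The compatibility with $\theta_l$ follows from \eqref{theta-eq}.

\noindent (ii) The functor $\wt\Phi_\FF$ depends exactly on $\FF$, so this follows from the additivity of $\THH$.

\noindent (iii) Since $r$ is flat, the formation of $r_*\FF$ and of $\xi_\FF(a)$ commutes with $f^*$. So does the trace.

\noindent (iv) The functor $\wt\Phi_{\OO_\Sigma}$ is the composition of the analogous functor for $(W,L|_W)$ with the
push-forward from $T(L|_W)$. By Lemma \ref{bottom-lem}, we have $\pi_{-n}\THH(T(L|_W))=0$.
\end{proof}

\begin{prop}\label{spectral-prop}
Assume that some kernel $P\in D(Y\times X)$ admits a nondegenerate morphism $\ga$. Then there is a spectral complex
$\FF$ over $(X,\om_X)$ with $h_\FF(u_Y)\ne0$.
\end{prop}

\begin{proof}
Let $\FF$ be the cone of the morphism $\si-\ga:\nu^*(P\ot N^{-1})\to\nu^*P$. The push-forward of this morphism by $\nu$ is a map
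$$\bigoplus_{m\ge1}P\ot N^{-m}\to\bigoplus_{m\ge0}P\ot N^{-m},$$
equal to the inclusion minus a map that lowers $m$ by one. Its composition with the projection onto the terms
with $m\ge1$ is therefore a quasi-isomorphism. Hence the term $m=0$ gives an isomorphism $P\simeq\nu_*\FF$, and the
term $m=1$ shows that $\si$ acts on $\nu_*\FF$ as $\ga$. Since $\nu_*\FF$ has coherent cohomology, the support of $\FF$
is finite over $Y\times X$, hence proper. Finally, $r_*\FF\simeq\Phi(\OO_Y)$ and $\xi_\FF(u_Y)=\ga\circ\Phi(u_Y)$,
so the assertion is \eqref{nondeg-eq}.
\end{proof}

\section{Descent theorems}\label{descent-sec}

Throughout sections \ref{height-sec}--\ref{reg-sec} we assume that $X$ and $Y$ are smooth projective varieties of the same
dimension $n$ and that {\it there is a split functor $D(Y)\to D(X)$}, for example a fully faithful one.
By Propositions \ref{gamma-prop} and \ref{spectral-prop}, we can fix a spectral complex $\FF$ over $(X,\om_X)$ such that
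$$u_X:=h_\FF(u_Y)\neq0.$$
By Theorem \ref{transfer-thm}(ii), we have a finite decomposition
\begin{equation}\label{sum-eq}
h_\FF=\sum_i m_ih_{\Sigma_i},\qquad m_i\in\mathbb Z.
\end{equation}
A spectral variety contained in the zero section contributes nothing on $H^n(Y,\om_Y^m)$ for $m\ge1$, because
$\si$ vanishes on it.

\subsection{Heights}\label{height-sec}

\begin{thm}\label{height-thm}
One has $\hgt(Y)\le\hgt(X)$. In particular, if $X$ is $F$-split (resp., quasi-$F$-split) then so is $Y$.
\end{thm}

\begin{proof}
Suppose that $X$ is $l$-quasi-$F$-split. By Theorem \ref{transfer-thm}(i) and Lemma \ref{height-lem}, we have
$h_l(\theta_l(u_Y))=\theta_l(u_X)\ne0$. Hence $\theta_l(u_Y)\ne0$, and $Y$ is $l$-quasi-$F$-split by the same lemma.
\end{proof}

\subsection{Spectral varieties over a splinter}

In general a spectral variety may dominate $Y\times X$, as it does for the Poincar\'e bundle.
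Over a splinter this cannot happen.

\begin{prop}\label{finite-prop}
Assume that $X$ is a splinter. Let $\Sigma$ be a spectral variety over $(X,\om_X)$ that dominates $X$ and is not contained
in the zero section. Then $\dim\Sigma=n$ and $\Sigma$ dominates $Y$.
\end{prop}

\begin{proof}
Since $\dim\Sigma\ge n$, it is enough to show that $\Sigma$ is generically finite over $q(\Sigma)$. Suppose that it is not.
We will construct a covering family of curves on $X$ and use it to kill $u_X$.

Choose a subfield of $k(\Sigma)$ containing $k(q(\Sigma))$ over which $k(\Sigma)$ has transcendence degree one.
Passing to projective models and flattening, we get a birational morphism $\Sigma'\to\Sigma$ and a flat morphism
$\Sigma'\to B$ of relative dimension one, through which $q$ factors. Set $d=\dim\Sigma-n$, so that $\dim B=n-1+d$.
As $\Sigma$ is finite over $Y\times X$, there is a dense open subset $U\subset\Sigma'$ that is quasi-finite over $B\times X$
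and on which $\si$ does not vanish. The generic fiber of $U\to X$ has dimension $d$, and so does its image in
$B_{k(X)}$. Hence this image meets a general linear section $B_1\subset B$ of codimension $d$, which we can take to be
defined over $k$. It follows that the preimage of $B_1$ in $\Sigma'$ has an irreducible component $C$ that dominates $X$ and
on which $\si\neq0$. We give $C$ the reduced structure. Replacing $B_1$ by the image of $C$, we get a surjection
$\phi:C\to B_1$ with fibers of dimension at most one, where $\dim C=n$ and $\dim B_1=n-1$.

Let $M$ be the pull-back of $\om_X$ to $C$, and let $C_K$ be the generic fiber of $\phi$. This is an integral proper curve
over $K=k(B_1)$. Since $q^*\om_Y$ is trivial on $C_K$, we can view $\si$ as a nonzero section of $M|_{C_K}$.
By Lemma \ref{crit-lem}(iii), there is also a nonzero section $s$ of $M^{1-p}$. Then $\si^{p-1}s$ is a nonzero regular
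function on $C_K$, hence a unit. Thus, $M|_{C_K}$ is trivial.

By Theorem \ref{Bhatt-thm}(ii), the group $H^1(C_K,M)$ is killed by a finite covering of $C_K$. Let $g:C'\to C$ be the
normalization of $C$ in the function field of a dominant component of this covering. The map
$$R^1\phi_*M\to R^1(\phi g)_*g^*M$$
vanishes at the generic point, so it factors through a sheaf with support of dimension less than $n-1$. Hence it induces
zero on $H^{n-1}(B_1,-)$. By the Leray spectral sequence, this induced map is $g^*:H^n(C,M)\to H^n(C',g^*M)$.
So $u_X$ is killed by the proper surjection $C'\to X$, which contradicts Theorem \ref{Bhatt-thm}(i).
\end{proof}

\subsection{Global $F$-regularity and splinters}\label{reg-sec}

\begin{thm}\label{reg-thm}
If $X$ is globally $F$-regular then so is $Y$.
\end{thm}

\begin{proof}
Suppose that $Y$ is not globally $F$-regular. By Lemma \ref{crit-lem}(ii), there is an effective divisor $D\subset Y$ whose
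equation $t$ annihilates all the classes $F^e(u_Y)$, $e\ge1$.

We claim that for every spectral variety $\Sigma$ there is a nonzero section $s_\Sigma$ of a line bundle on $X$ such that
$$s_\Sigma\cdot h_\Sigma(a)=0\quad\text{whenever } a\in H^n(Y,\om_Y^m),\ m\ge1,\ ta=0.$$
We may assume that $\Sigma$ is not contained in the zero section. Since $X$ is a splinter, Proposition \ref{finite-prop}
shows that $\Sigma\cap q^{-1}(D)$ does not dominate $X$. Hence the complex
$$G=r_*(\OO_\Sigma\ot q^*\OO_D(D))$$
is supported on a proper closed subset of $X$. A sufficiently high power of a nonzero section vanishing on this subset acts
on $G$ by the zero morphism of $D(X)$. Let $s_\Sigma$ be such a power. If $ta=0$ then $a$ factors as
$$\OO_Y\to\OO_D(D)\ot\om_Y^m[n-1]\to\om_Y^m[n],$$
where the second arrow is the connecting morphism. Multiplication by $\si^m$ commutes with this arrow, so
$\xi_{\OO_\Sigma}(a)$ factors through $G\ot\om_X^m[n-1]$. Hence $s_\Sigma$ annihilates $\xi_{\OO_\Sigma}(a)$ and its
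trace. This proves the claim.

Let $s$ be the product of the sections $s_{\Sigma_i}$ over the terms of \eqref{sum-eq}. By Theorem \ref{transfer-thm}(i),
$$s\cdot F^e(u_X)=s\cdot h_\FF(F^e(u_Y))=0$$
for all $e\ge1$. This contradicts the global $F$-regularity of $X$.
\end{proof}

\begin{thm}\label{splinter-thm}
If $X$ is a splinter then so is $Y$.
\end{thm}

\begin{proof}
Suppose that $u_Y$ is killed by a finite surjection $Y'\to Y$. For an alteration $Z\to X$ we always take $L$ to be the
pull-back of $\om_X$. Call a spectral complex $\mathcal G$ over $Z$ {\it negligible} if $h_{\mathcal G}(u_Y)$ is killed by
some alteration of $Z$. Any two alterations are dominated by a third. So by Theorem \ref{transfer-thm}(ii),(iii), the classes of
negligible complexes form a subgroup of the Grothendieck group, and negligibility can be checked after an alteration.
By Theorem \ref{Bhatt-thm}(i), the complex $\FF$ is not negligible. We get a contradiction by showing that $\OO_\Sigma$ is
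negligible for every spectral variety $\Sigma$ over $X$.

First, we observe that a spectral complex over $Z$ whose support does not dominate $Z$ is negligible. Indeed, after an alteration
its support lies over a strict normal crossings divisor. Each spectral variety contained in the support then lies over a
smooth component of this divisor, and Theorem \ref{transfer-thm}(iv) applies.

By this observation and Proposition \ref{finite-prop}, it remains to treat a spectral variety $\Sigma$ that is surjective and
generically finite over $X$. Let $\Sigma^+$ be a reduced irreducible component of $\Sigma\times_YY'$ that dominates $\Sigma$.
Choose an alteration $f:Z\to X$ such that $k(Z)$ contains a normal closure of $k(\Sigma^+)$ over $k(X)$, and such that
each of the finitely many $k(X)$-embeddings $k(\Sigma^+)\to k(Z)$ comes from a morphism $Z\to\Sigma^+$.

Every residue field of $k(\Sigma)\ot_{k(X)}k(Z)$ is equal to $k(Z)$, and every $k(X)$-embedding $k(\Sigma)\to k(Z)$ extends to
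$k(\Sigma^+)$. Hence every subvariety of $\Sigma\times_XZ$ that dominates $Z$ is the image of a section $j:Z\to\bN_Z$ of $r$
for which $qj:Z\to Y$ factors through $Y'$. For such a section we have $r_*\OO_{j(Z)}=\OO_Z$, and \eqref{transfer-eq} gives
$$h_{j(Z)}(u_Y)=j^*\si\cdot(qj)^*u_Y=0.$$
The class of $f^*\OO_\Sigma$ is a combination of the classes $[\OO_{j(Z)}]$ and of classes of spectral varieties that do not dominate
$Z$. Therefore $f^*\OO_\Sigma$ is negligible, and so is $\OO_\Sigma$.
\end{proof}

\subsection{Characteristic zero and examples}

The proofs above use the splitting of the functor only through the existence of a nondegenerate $\ga$. This condition is
preserved by reduction modulo almost all primes.

\begin{cor}
Let $X$ and $Y$ be smooth complex projective varieties of the same dimension, and assume that there is a split functor
$D(Y)\to D(X)$. If $X$ is Fano, or more generally log Fano, then $Y$ is of globally $F$-regular type.
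\end{cor}

\begin{proof}
Choose $\ga$ by Proposition \ref{gamma-prop}. Spread out $X$, $Y$, $P$, $\ga$ and $u_Y$ over a finitely generated subring
$A\subset\mathbb C$. After localizing $A$ we can assume that the models of $X$ and $Y$ are smooth and projective, and that
the class \eqref{nondeg-eq} is nonzero on every fiber. By \cite{SS}, Theorem 1.2, a log Fano variety is of globally
$F$-regular type. So after a further localization the geometric closed fibers of the model of $X$ are globally $F$-regular.
Now Proposition \ref{spectral-prop} and the proof of Theorem \ref{reg-thm} apply to each geometric closed fiber.
\end{proof}

In the following examples we use that an $l$-quasi-$F$-split variety has $H^0(\om^{1-p^i})\ne0$ for some $i$ with
$1\le i\le l$. This holds because $Q_l\ot\om$ is filtered by quotients of the sheaves $F^i_*(\om^{p^i})$.
In particular, a curve of genus at least two has infinite height.

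\begin{exs}
1. The inequality of Theorem \ref{height-thm} can be strict. Let $Y=\mathbb P^2$, and let $X$ be its blow-up in the $16$ base points
of a general pencil of quartics. The pull-back $D(Y)\to D(X)$ is fully faithful. The class $-K_X$ is negative on the members
of the pencil, so $\hgt(X)=\infty$, while $\hgt(Y)=1$.

\noindent 2. All three descent theorems fail for split functors when $\dim X=\dim Y+1$. Let $p$ be large, let $X$ be a
globally $F$-regular del Pezzo surface of degree two, and let $i:Y\to X$ be the ramification curve of the double covering
$X\to\mathbb P^2$. Then $Y$ has genus three. The kernel of $i^!i_*$ has two cohomology sheaves: $\OO_\Delta$ in degree $0$,
and the normal bundle of $Y$, placed on the diagonal, in degree $1$. The covering involution acts on them by $1$ and $-1$,
respectively. Hence the functor $i_*$ is split.

\noindent 3. For fully faithful functors the theorems fail when $\dim X=\dim Y+2$. Indeed, the blow-up of $\mathbb P^3$ along a
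smooth intersection $Y$ of two cubics is a Fano threefold whose derived category contains $D(Y)$, and one can reduce
it modulo a large prime. Our method does not decide the case of fully faithful functors with $\dim X=\dim Y+1$.
\end{exs}

\end{document}
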